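\documentclass[11pt,onecolumn]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
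\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title{Undecidability of the embedding problem for non-homogeneous quantum Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in every sufficiently large fixed dimension, no algorithm decides whether a quantum channel is generated by a time-dependent Lindblad equation. The set of such channels is not definable in any o-minimal structure, and some of them admit no piecewise analytic generator. The proof combines a homogeneous formulation of the problem with a reduction to a critical family of channels, whose boundary certificates force a cyclic spiral that simulates a counter machine.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem of recognizing the quantum channels that arise from a Markovian evolution with time-dependent coefficients. Wolf and Cirac introduced the problem in 2008 and solved it for qubits \cite{WolfCirac}; see also \cite{DZP}. In higher dimensions there are necessary conditions \cite{WolfCirac,CaroGraswald}, but a characterization has remained open. We show that in large dimensions there is no effective one.

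A \emph{channel} is a completely positive, trace-preserving linear map on the algebra $M_d$ of complex $d\times d$ matrices. A \emph{Lindblad generator} \cite{GKS,Lindblad} is a map
\[
\cL(X)=-i[H,X]+\sum_j\Bigl(L_jXL_j^*-\tfrac12L_j^*L_jX-\tfrac12XL_j^*L_j\Bigr),\qquad H=H^*.
\]
We call a channel $\Phi$ \emph{embeddable} if $\Phi=\Phi(1)$, where
\[
\Phi'(t)=\cL(t)\Phi(t),\qquad \Phi(0)=\id,
\]
for some bounded measurable family of Lindblad generators $\cL(t)$. Let $\cE_d$ be the set of embeddable channels. Its closure is the set of \emph{infinitesimal divisible} channels of \cite{WolfCirac}. The two sets have the same invertible elements (Lemma~\ref{lem:closed}).

The classical version of the problem asks which stochastic matrices are transition matrices of non-homogeneous Markov chains \cite{JohansenCLT,JohansenBB,BaakeSumner}. For three states, Johansen and Ramsey factored every embeddable matrix into finitely many elementary ones \cite{JohansenRamsey}, and Frydman described the minimal factorizations \cite{Frydman}. Robert recently proved that seven factors always suffice \cite{Robert}. The embeddable $3\times3$ matrices therefore form a semialgebraic set, and membership is decidable. The qubit criterion of Wolf and Cirac is also semialgebraic.

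The known hardness results are of a different kind. Embeddability with a \emph{constant} generator is NP-hard as $d$ grows, although it can be tested to a given precision efficiently when $d$ is fixed \cite{WECC,CEW}. Reachability is undecidable for certain systems in which the list of available operations is part of the input \cite{OPSW,BondarPechen}. In our problem every Lindblad generator is available at every instant, and the only input is the channel.

Call a function on $[0,1]$ \emph{piecewise analytic} if it is real-analytic outside a finite set. We prove the following.

\begin{theorem}\label{thm:main}
There is an integer $d_0$ with the following property. Let $d\geq d_0$, and let $\cU$ be any open ball centered at $\id$ in the space of linear maps on $M_d$.
\begin{enumerate}[(i)]
\item No algorithm decides whether a given invertible channel in $\cU$, with matrix entries in $\mathbb Q(i)$, is embeddable. More precisely, the halting problem is many-one reducible to non-embeddability of such channels.
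\item The set $\cE_d\cap\cU$ is not definable in any o-minimal expansion of the real field.
\item Some channel in $\cE_d\cap\cU$ is not generated by any piecewise analytic family of Lindblad generators.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) hold equally for infinitesimal divisibility. Part (ii) rules out any finite criterion built from polynomials, exponentials, logarithms and restricted analytic functions \cite{vdDM}. Part (iii) is a strong failure of the bang--bang principle. Appendix~\ref{app:upper} shows that non-embeddability is semidecidable, so the problem in (i) is $\Pi^0_1$-complete.

The theorem is about exact membership and makes no claim about testing up to a given error. Our $d_0$ is very large. The set $\cE_3$ is already not semialgebraic (Appendix~\ref{app:three}), but we do not settle decidability for $3\leq d<d_0$.

The proof passes through a geometric problem. Given a polynomial $1$-form $\eta$ on a cube, ask whether some coordinatewise nondecreasing path between opposite corners has $\int\eta\leq0$. Every such question is an instance of the embedding problem (Theorem~\ref{thm:reduction}). We then choose $\eta$ so that three blocks of coordinates are forced to move in turn, as in Figure~\ref{fig:spiral}, each move performing one step of a computation.

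\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.4cm,every node/.style={font=\scriptsize}]
\draw[thick] (0,0)--(1,-3)--(3,-3)--(4,-6)--(6,-6);
\draw[thick,dashed] (0,-1)--(1,-1)--(2,-4)--(4,-4)--(5,-7)--(6,-7);
\draw[thick,dotted] (0,-2)--(2,-2)--(3,-5)--(5,-5)--(6,-8);
\node[left] at (0,0) {$P_0$};
\node[left] at (0,-1) {$P_1$};
\node[left] at (0,-2) {$P_2$};
\draw (0,-8.7)--(6,-8.7);
\foreach \j in {0,...,6}{\draw (\j,-8.5)--(\j,-8.9) node[below] {$t_{\j}$};}
\end{tikzpicture}
\caption{The sizes of the three blocks, on a logarithmic scale. A block may move only while the other two hold consecutive configurations of the machine.}
\label{fig:spiral}
\end{figure}

The same construction applies to random walks on a finite monoid, the setting of \cite{JohansenCLT}. There a probability measure is called embeddable if it is the value at time $1$ of a solution of
\[
p'=p*\sum_g u_g(t)(\delta_g-\delta_1),\qquad p(0)=\delta_1,
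\]
with bounded measurable rates $u_g\geq0$.

\begin{corollary}\label{cor:monoid}
There is a finite monoid on which embeddability of rational probability measures is undecidable. On this monoid, some embeddable measure is not a finite convolution of Poisson measures $\exp(t(\delta_g-\delta_1))$.
\end{corollary}

The homogeneous formulation is adapted from \cite{Robert}, and our critical family and spiral have loose analogues there. That paper drops the stochastic normalization, so that the moves become unipotent. It then examines words on the boundary, where polynomial certificates must have double roots. Together with Frydman's spiral theorem, this leaves a rigid critical family of cyclic words. With three states the certificates are dictated by the problem, and the critical family has only three parameters. For channels we are able to prescribe the certificate, and hence the recurrence obeyed by the spiral.

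Several other ingredients are borrowed. Invariance under the maps $X\mapsto VXV^*$ is due to Wolf and Cirac \cite{WolfCirac}. The identities for iterated integrals go back to Chen and Ree \cite{Chen,Ree}. Forcing a trajectory by a vanishing nonnegative cost is a standard device in optimal control (compare \cite{Sussmann}). Storing a counter as $2^{-n}$, and running infinitely many steps in finite time, are familiar from hybrid systems \cite{HKPV,AsarinMaler}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq2$. Products of linear maps on $M_d$ are compositions, $\Tr$ is the trace of such a map, and $\|\cdot\|$ is its operator norm for the Hilbert--Schmidt inner product. We write $\Ad_V(X)=VXV^*$ and abbreviate ``completely positive'' to c.p.

\subsection{The trace-preserving formulation}

If $F_1,\dots,F_p\in M_d$ are linearly independent, then so are the maps $X\mapsto F_\alpha XF_\beta^*$. By Choi's theorem \cite{Choi}, the map
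\[
\Psi(X)=\sum_{\alpha,\beta}\Psi_{\alpha\beta}F_\alpha XF_\beta^*
\]
is c.p.\ if and only if its \emph{coefficient matrix} $(\Psi_{\alpha\beta})$ is positive semidefinite. The \emph{Kraus space} $\cK(\Psi)$ of a c.p.\ map $\Psi=\sum_j\Ad_{K_j}$ is the span of the $K_j$. It corresponds to the range of the coefficient matrix. Hence, if a sum or an integral of c.p.\ maps has its Kraus space inside a given subspace, then so does every summand, or almost every value of the integrand.

By a \emph{generator} we mean a map
\begin{equation}\label{eq:generator}
\cL(X)=GX+XG^*+\cJ(X),\qquad G\in M_d,\quad \cJ\text{ c.p.}
\end{equation}
The Lindblad generators are exactly the generators with $\tr\cL(X)=0$ for all $X$. Adding scalars to the Kraus operators of $\cJ$ can be compensated by changing $G$. We therefore always take these Kraus operators to be traceless, and $\tr G$ to be real. With this convention $G$ and $\cJ$ depend linearly on $\cL$, as one sees by expanding $\cL$ in a basis consisting of $1$ and traceless matrices.

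It is convenient to let time run from left to right. We say that a bounded measurable family $\cL(t)$ \emph{realizes} $\Psi$ if $\Psi=\Psi(1)$, where
\[
\Psi'(t)=\Psi(t)\cL(t),\qquad\Psi(0)=\id.
\]
Equivalently,
\begin{equation}\label{eq:dyson}
\Psi=\id+\sum_{\ell\geq1}\ \int_{t_1<\dots<t_\ell}\cL(t_1)\cdots\cL(t_\ell)\,dt_1\cdots dt_\ell.
\end{equation}
The substitution $t\mapsto1-t$ shows that $\cE_d$ is the set of maps realized by Lindblad generators.

Let $\mathsf D_d$ be the cone of Lindblad generators with $H=0$ and all $L_j$ traceless. It is closed, convex, semialgebraic, and invariant under unitary conjugation.

\begin{lemma}\label{lem:closed}
Let $\Phi$ be an invertible channel in the closure of $\cE_d$. Then $\det\Phi>0$ and $\Phi=\Psi\Ad_U$, where $U$ is unitary and $\Psi$ is realized by a family $\cD(t)\in\mathsf D_d$ with $\|\cD(t)\|\leq1/\det\Phi$. In particular, $\Phi\in\cE_d$.
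\end{lemma}

\begin{proof}
For $\cD\in\mathsf D_d$ we have
\[
-\Tr\cD=d\sum_j\tr L_j^*L_j\geq\|\cD\|.
\]
Suppose first that $\Phi\in\cE_d$. Conjugating by the unitary flow of the Hamiltonian part gives $\Phi=\Psi\Ad_U$, with $\Psi$ realized in $\mathsf D_d$. Liouville's formula gives $\det\Phi=\exp\int\Tr\cD(t)\,dt$. After a change of time, $-\Tr\cD(t)$ is constant, equal to $\log(1/\det\Phi)$. This proves the bound.

In general, let $\Phi_\nu\to\Phi$ with $\Phi_\nu\in\cE_d$. The corresponding families $\cD_\nu$ are uniformly bounded, because $\det\Phi\neq0$. Along a subsequence, $U_\nu$ converges and $\cD_\nu$ converges weak-$*$ in $L^\infty$. The limit takes values in $\mathsf D_d$, and the solutions of the linear equations converge. This gives the decomposition of $\Phi$. Finally, $\Ad_U$ is realized by a constant Lindblad generator.
\end{proof}

\subsection{The homogeneous formulation}

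\begin{definition}
The set $\cR_d$ consists of the maps realized by generators \eqref{eq:generator}, with no condition on the trace.
\end{definition}

This is a semigroup. It contains $\Ad_V$ for every invertible $V$, since $V=e^G$ for some $G$. Thus membership in $\cR_d$ is unchanged by multiplication on either side by such maps. So is realizability by piecewise analytic generators.

The term $G$ can be moved to the end of the evolution. Let $\cL(t)$ realize $\Psi$, and solve $V'=VG$, $V(0)=1$. Differentiating $\Psi(t)\Ad_{V(t)}^{-1}$ gives
\begin{equation}\label{eq:interaction}
\Psi=\Xi\Ad_{V(1)},\qquad\text{where $\Xi$ is realized by }\ \Ad_{V(t)}\cJ(t)\Ad_{V(t)}^{-1}.
\end{equation}
The maps realizing $\Xi$ are c.p.\ and have traceless Kraus operators. They are piecewise analytic if $\cL$ is. By \eqref{eq:dyson}, $\Psi$ is the sum of $\Ad_{V(1)}$ and further c.p.\ maps.

The next lemma replaces the row normalization of \cite{Robert}.

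\begin{lemma}\label{lem:homogeneous}
A channel belongs to $\cE_d$ if and only if it belongs to $\cR_d$.
\end{lemma}

\begin{proof}
Only one direction needs proof. Let $\cL(t)$ realize the channel $\Psi(1)$, and put $A(t)=\Psi(t)^*(1)$. By \eqref{eq:interaction} applied on $[0,t]$, we have $A(t)\geq V(t)^*V(t)>0$. Also $A(0)=A(1)=1$. Put $B(t)=A(t)^{-1/2}$, a Lipschitz function, and
\[
\widetilde\Psi(t)=\Psi(t)\Ad_{B(t)}.
\]
This path is trace-preserving and has the same endpoints as $\Psi(t)$. It satisfies $\widetilde\Psi'=\widetilde\Psi\widetilde\cL$ with
\[
\widetilde\cL(X)=\Ad_B^{-1}\cL\Ad_B(X)+B^{-1}B'X+X(B^{-1}B')^*.
\]
This is a generator, and $\tr\widetilde\cL(X)=\tr\widetilde\Psi'(X)=0$.
\end{proof}

\subsection{Maps with Kraus operators in a subalgebra}

A zero entry of a stochastic matrix restricts the moves in all of its factorizations. A small Kraus space has a similar effect.

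\begin{lemma}\label{lem:kraus}
Let $\cA\subseteq M_d$ be a unital subalgebra, and let $\Psi\in\cR_d$ satisfy $\cK(\Psi)\subseteq\cA$.
\begin{enumerate}[(i)]
\item One has $\Psi=\Xi\Ad_V$, where $V\in\cA$ and $\Xi$ is realized by c.p.\ maps $\cJ(t)$ with traceless Kraus operators in $\cA$.
\item Suppose that $\cA=\mathbb C1\oplus\cN$ with $\cN$ a nilpotent ideal, and that $\Psi-\id$ is c.p.\ with Kraus space in $\cN$. Then $\Psi$ itself is realized by c.p.\ maps $\cJ(t)$ with Kraus spaces in $\cN$.
\end{enumerate}
If $\Psi$ is realized by piecewise analytic generators, then $\cJ$ can be taken piecewise analytic.
\end{lemma}

\begin{proof}
Use \eqref{eq:interaction}, writing $V=V(1)$ and letting $\cJ(t)$ now denote the family that realizes $\Xi$. By \eqref{eq:dyson}, $\Psi$ is a sum of c.p.\ maps whose first two terms are $\Ad_V$ and $\bigl(\int\cJ\bigr)\Ad_V$. The first gives $V\in\cA$, and hence $V^{-1}\in\cA$. The second then gives $\cK(\cJ(t))\subseteq\cA$ for almost every $t$. This proves (i).

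In case (ii), the traceless elements of $\cA$ are those of $\cN$. Hence $\Psi-\Ad_V$ has Kraus space in $\cN$. Write $V=c1+N$ with $N\in\cN$. In a basis made of $1$ and a basis of $\cN$, compare the columns indexed by $1$ in the coefficient matrices. We get $|c|^2=1$ and $\bar cN=0$. Thus $\Ad_V=\id$ and $\Psi=\Xi$.
\end{proof}

\subsection{Monotone paths and line integrals}

A \emph{monotone path} is a Lipschitz map $x\colon[0,1]\to[0,1]^m$ with nondecreasing coordinates, going from $(0,\dots,0)$ to $(1,\dots,1)$. For a word $v=a_1\cdots a_\ell$ in the letters $1,\dots,m$, put
\[
S_v(x)=\int_{t_1<\dots<t_\ell}x_{a_1}'(t_1)\cdots x_{a_\ell}'(t_\ell)\,dt_1\cdots dt_\ell,
\qquad S_\emptyset(x)=1.
\]
Then $0\leq S_v(x)\leq1$, with $S_a(x)=1$ for each letter $a$. Since $\sum_ax_a(1)=m$, we also have
\begin{equation}\label{eq:total}
\sum_{|w|=k}S_w(x)=\frac{m^k}{k!}.
\end{equation}

\begin{lemma}\label{lem:line}
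Let $\eta=\sum_af_a\,dx_a$, where the $f_a$ are real polynomials of degree less than $k$. There are numbers $c_w(\eta)$, indexed by the words of length $k$, such that
\[
\int_x\eta=\sum_{|w|=k}c_w(\eta)S_w(x)
\]
for every monotone path. They are fixed integer linear combinations of the coefficients of the $f_a$.
\end{lemma}

\begin{proof}
Splitting the domain of integration according to the order of the variables gives
\[
\int_xx_{b_1}\cdots x_{b_j}\,dx_a=\sum_{\sigma}S_{b_{\sigma(1)}\cdots b_{\sigma(j)}a}(x),
\]
where $\sigma$ ranges over the permutations of $\{1,\dots,j\}$. For the same reason, $S_v=S_vS_1$ is the sum of the $S_{v'}$ over the $|v|+1$ ways of forming $v'$ by inserting the letter $1$ into $v$. Repeating this brings every word to length $k$.
\end{proof}

\section{Reduction to the critical family}\label{sec:reduction}

Fix $m\geq1$ and $k\geq2$. We construct a family of c.p.\ maps whose membership in $\cR_d$ is governed by a prescribed linear combination of the $S_w$.

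For each word $w$ of length $k$ in $1,\dots,m$, introduce a new symbol $e_w$, called a \emph{marker}. Words without markers are called \emph{plain}. Let $\cW$ consist of the following words:
\begin{enumerate}[(a)]
\item the plain words of length at most $k$, including the empty word;
\item the words $ve_w$, where $v$ is a suffix of $w$, possibly empty or equal to $w$;
\item the words $e_wa$, where $a$ is a letter.
\end{enumerate}
Every block of consecutive symbols in a word of $\cW$ is again in $\cW$. Hence the complex span of $\cW$ is an associative algebra under concatenation, where products outside $\cW$ are zero.

The words $we_w$ are annihilated on both sides by all letters and markers, so their differences span an ideal. Let $\cA$ be the quotient by this ideal, and let $\omega$ be the common image of the words $we_w$. The images of the words of $\cW$ form a basis $\cB$ of $\cA$, and $\cB\cup\{0\}$ is a monoid. The algebra is graded by length, and $\cA=\mathbb C1\oplus\cN$, where the nilpotent ideal $\cN$ is spanned by $\cB\setminus\{1\}$. We write $1$ for the empty word when it occurs as an element of $\cA$.

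Let $d\geq2|\cB|$. Represent $\cA$ faithfully on $\mathbb C^d$ by two copies of the left regular representation, together with $d-2|\cB|$ copies of the character that vanishes on $\cN$. The elements of $\cB$ become matrices of zeros and ones. For $\mu=\sum_{b\in\cB}\mu_bb$ with real coefficients, put
\[
\Delta(\mu)=\sum_{b\in\cB}\mu_b\Ad_b.
\]
The map $\Delta$ is a homomorphism of real algebras. If all $\mu_b\geq0$, then $\Delta(\mu)$ is c.p. If the constant term of $\mu$ is $1$, then $\Delta(\mu)$ is unipotent, hence invertible.

For a monotone path $x$, put
\[
S(x)=\sum_{v\text{ plain}}S_v(x)\,v\in\cA.
\]
By \eqref{eq:dyson}, $\Delta(S(x))$ is realized by $\sum_ax_a'(t)\Ad_a$.

\begin{lemma}\label{lem:padding}
There are positive integers $\lambda_0=\lambda_1=1,\lambda_2,\dots,\lambda_k$ with the following property. Put $\Lambda=\sum_{v\text{ plain}}\lambda_{|v|}v$. For every monotone path $x$, the element
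\[
N(x)=\log\bigl(S(x)^{-1}\Lambda\bigr)
\]
is a nonnegative combination of plain words of length at least two.
\end{lemma}

\begin{proof}
The plain words span a subalgebra, in which the inverse and the logarithm are given by finite series. The coefficient of a letter $a$ in $N(x)$ is $\lambda_1-S_a(x)=0$. The coefficient of a word of length $j\geq2$ is $\lambda_j$ plus a fixed polynomial in $\lambda_2,\dots,\lambda_{j-1}$ and the numbers $S_v(x)\in[0,1]$. Choose $\lambda_2,\dots,\lambda_k$ large, one after another.
\end{proof}

For numbers $c_w\geq0$ and $\gamma\geq0$, define
\begin{equation}\label{eq:critical}
\mu(c,\gamma)=\Lambda+\sum_{|w|=k}\ \sum_{\substack{v\text{ suffix of }w\\ |v|<k}}c_w\,ve_w+\gamma\,\omega.
\end{equation}
The maps $\Delta(\mu(c,\gamma))$ form our \emph{critical family}. Note that the words $e_wa$ have coefficient zero.

\begin{lemma}\label{lem:sufficient}
If some monotone path satisfies $\sum_wc_wS_w(x)\leq\gamma$, then $\Delta(\mu(c,\gamma))\in\cR_d$.
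\end{lemma}

\begin{proof}
Write $S=S(x)$, $N=N(x)$, and put
\[
E=\sum_wc_we_w,\qquad
T=\sum_w\sum_{\substack{v\text{ suffix of }w\\ 0<|v|<k}}c_w(1-S_v)\,ve_w+\Bigl(\gamma-\sum_wc_wS_w\Bigr)\omega.
\]
All three of $N,E,T$ have nonnegative coefficients. The definition of $\cW$ gives
\[
E^2=0,\qquad EN=0,\qquad T\cN=0.
\]
Therefore
\begin{equation}\label{eq:factorization}
e^T\,S\,e^E\,e^N=(1+T)(Se^N+SE)=\Lambda+SE+T=\mu(c,\gamma).
\end{equation}
The last equality holds because $SE$ is the sum of $c_wS_v\,ve_w$ over all $w$ and all suffixes $v$ of $w$. Apply $\Delta$. The three exponential factors are realized by the constant generators $\Delta(T)$, $\Delta(E)$, $\Delta(N)$, and $\Delta(S)\in\cR_d$.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\Delta(\mu(c,\gamma))\in\cR_d$, then some monotone path satisfies $\sum_wc_wS_w(x)\leq\gamma$. If the map is realized by piecewise analytic generators, then the path can be taken piecewise analytic.
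\end{lemma}

\begin{proof}
Write $\mu=\mu(c,\gamma)$. By Lemma~\ref{lem:kraus}(ii), $\Delta(\mu)$ is realized by c.p.\ maps $\cJ(t)$ whose coefficient matrices $(J_{b,b'}(t))$ are indexed by $\cB\setminus\{1\}$. Thus
\[
\Delta(\mu)=\id+\sum_{\ell\geq1}\Xi_\ell,\qquad
\Xi_\ell=\int_{t_1<\dots<t_\ell}\cJ(t_1)\cdots\cJ(t_\ell)\,dt_1\cdots dt_\ell.
\]
Each $\Xi_\ell$ is c.p. Hence its $(b,b)$ coefficient lies between $0$ and $\mu_b$.

Coefficients indexed by elements of degree one occur only in $\Xi_1$. The coefficient matrix of $\Delta(\mu)$ is diagonal, so
\begin{equation}\label{eq:degree-one}
\int_0^1J_{a,a}\,dt=1,\qquad
\int_0^1J_{e_w,e_{w'}}\,dt=\begin{cases}c_w,&w=w',\\0,&w\neq w'.\end{cases}
\end{equation}
Consequently $x_a(t)=\int_0^tJ_{a,a}$ defines a monotone path, which is piecewise analytic if $\cJ$ is. Let $\tau$ be the first time at which $x=(1,\dots,1)$.

Since $\mu_{e_wa}=0$, the $(e_wa,e_wa)$ coefficient of $\Xi_2$ vanishes. Summing over $a$ gives
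\[
\int_0^1J_{e_w,e_w}(s)\sum_a\bigl(1-x_a(s)\bigr)\,ds=0.
\]
Thus $J_{e_w,e_w}=0$ almost everywhere on $[0,\tau]$. Also $J_{a,a}=0$ almost everywhere on $[\tau,1]$. By positive semidefiniteness, the corresponding rows and columns of $J$ vanish on these intervals.

A product of $k+1$ elements of $\cB\setminus\{1\}$ equals $\omega$ only if the factors are the letters $w_1,\dots,w_k$ of some $w$, followed by $e_w$. So the $(\omega,\omega)$ coefficient of $\Xi_{k+1}$ is
\[
\sum_{w,w'}\ \int_{t_1<\dots<t_{k+1}}J_{w_1,w_1'}(t_1)\cdots J_{w_k,w_k'}(t_k)\,J_{e_w,e_{w'}}(t_{k+1})\,dt_1\cdots dt_{k+1}.
\]
Up to a null set, the integrand is supported where $t_k\leq\tau\leq t_{k+1}$. The integral in $t_{k+1}$ therefore splits off, and \eqref{eq:degree-one} removes the terms with $w\neq w'$. What remains is $\sum_wc_wS_w(x)$. This coefficient is at most $\mu_\omega=\gamma$.
\end{proof}

\begin{theorem}[Reduction to the critical family]\label{thm:reduction}
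Let $\eta$ be as in Lemma~\ref{lem:line}, let $C\geq\max_w|c_w(\eta)|$, and put
\[
\mu_\eta=\mu\Bigl(\bigl(c_w(\eta)+C\bigr)_w,\ \frac{Cm^k}{k!}\Bigr).
\]
Then $\Delta(\mu_\eta)\in\cR_d$ if and only if $\int_x\eta\leq0$ for some monotone path $x$. If $\Delta(\mu_\eta)$ is realized by piecewise analytic generators, then $x$ can be taken piecewise analytic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:line} and \eqref{eq:total},
\[
\sum_w\bigl(c_w(\eta)+C\bigr)S_w(x)=\int_x\eta+\frac{Cm^k}{k!}.
\]
Apply Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary}.
\end{proof}

It remains to turn these maps into channels near the identity.

\begin{lemma}\label{lem:normalization}
Let $\cU$ be an open ball centered at $\id$. Let $\mathcal M$ be a bounded semialgebraic set of elements of $\cA$ with nonnegative coefficients and constant term $1$. There exist
\begin{enumerate}[(i)]
\item a semialgebraic map $\mu\mapsto\Phi_\mu$ on $\mathcal M$, and
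\item a computable map $\mu\mapsto\widehat\Phi_\mu$ on the rational points of $\mathcal M$, whose values have entries in $\mathbb Q(i)$,
\end{enumerate}
such that $\Phi_\mu$ and $\widehat\Phi_\mu$ are channels in $\cU$, each of the form $\Ad_V\Delta(\mu)\Ad_{V'}$ with $V,V'$ invertible.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be rational. Let $V$ multiply the basis vector $b$ of each regular representation by $\varepsilon^{\deg b}$, and act as the identity on the other summands. Then $VbV^{-1}=\varepsilon^{\deg b}b$, so
\[
\Psi:=\Ad_V\Delta(\mu)\Ad_V^{-1}=\sum_b\varepsilon^{2\deg b}\mu_b\Ad_b.
\]
As $\varepsilon\to0$, this tends to $\id$ uniformly on $\mathcal M$. The matrix $A=\Psi^*(1)$ satisfies $A\geq1$ and tends to $1$. Whenever $B^*AB=1$, the map $\Psi\Ad_B$ is a channel. For (i), fix a small $\varepsilon$ and take $B=A^{-1/2}$.

For (ii), note that $A=A_0\oplus A_0\oplus1$, where $A_0$ is rational and symmetric. Gaussian elimination gives a rational unitriangular $B_0$, close to $1$, with $B_0^*A_0B_0=\operatorname{diag}(a_j)$ and all $a_j$ close to $1$. By the four-square theorem, the sphere
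\[
|z_j|^2+|z_j'|^2=1/a_j
\]
has a point in $\mathbb Q(i)^2$. By stereographic projection such points are dense in it, so a search finds one close to $(1,0)$. With $Z=\operatorname{diag}(z_j)$ and $Z'=\operatorname{diag}(z_j')$, put
\[
B=\left[\begin{pmatrix}B_0&0\\0&B_0\end{pmatrix}\begin{pmatrix}Z&-\overline{Z'}\\ Z'&\overline Z\end{pmatrix}\right]\oplus1.
\]
Then $B^*AB=1$ and $B$ is close to $1$. The value of $\varepsilon$ and the tolerance of the search can be fixed once for all of $\mathcal M$.
\end{proof}

\section{The critical spiral}\label{sec:spiral}

We now choose the form $\eta$. Its coefficients are nonnegative polynomials, so a path with $\int\eta\leq0$ can move only along their zeros.

\subsection{The certificate of a counter machine}

A two-counter machine has finitely many states and two counters with values in $\{0,1,2,\dots\}$. Each non-halting state carries one instruction. Either it increments a counter and moves to a given state, or it tests a counter, moving to one state if the counter is zero and otherwise decrementing it and moving to another. A \emph{configuration} is a triple $(s,n_1,n_2)$. By Minsky's theorem \cite[Chapter~14]{Minsky}, there is a machine with initial state $s_*$ for which
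\[
\mathsf H=\{n\geq0:\text{ the machine halts when started from }(s_*,n,0)\}
\]
is a many-one complete recursively enumerable set. Fix such a machine.

Add three new states $s_0,s_1,s_2$ and transitions $s_0\to s_1\to s_2\to s_*$. The first two leave the counters unchanged. The third, the \emph{loading transition}, adds $n$ to the first counter. By the \emph{run} we mean the sequence of configurations that starts from $(s_0,0,0)$ at step $0$. It is infinite exactly when $n\notin\mathsf H$. Identify the states with distinct rational numbers in $[1,2]$.

Every transition has a source $s$, a target $\tilde s$, and counter increments $(\delta_1,\delta_2)$ with $\delta_i\geq-1$. A testing instruction gives two transitions, the zero branch and the decrementing branch.

\begin{definition}
A vector $P=(r,\kappa,y_1,y_2,\sigma_1,\sigma_2)\in\mathbb R^6$ \emph{encodes} the configuration $(s,n_1,n_2)$ at step $j$ if
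\[
r=2^{-j},\qquad\kappa=sr,\qquad y_i=2^{-n_i}r,\qquad(\sigma_i-2r)^2+y_i^2=r^2\quad(i=1,2).
\]
We call $r=r(P)$ the \emph{scale} of $P$.
\end{definition}

To each transition attach the following equations in two vectors $P,\tilde P\in\mathbb R^6$:
\begin{equation}\label{eq:transition}
2\tilde r=r,\qquad\kappa=sr,\qquad\tilde\kappa=\tilde s\tilde r,\qquad
2\tilde y_i=2^{-\delta_i}y_i,\qquad(\tilde\sigma_i-2\tilde r)^2+\tilde y_i^2=\tilde r^2.
\end{equation}
For the zero branch of a test of counter $i$, add the equation $y_i=r$. For the loading transition, replace $2^{-\delta_1}$ by a parameter $\xi\in[0,1]$.

For each transition, form the sum of the squares of the differences between the two sides of its equations. Let $F_\xi(P,\tilde P)$ be the product of these sums over all transitions. It is a nonnegative polynomial in $P$, $\tilde P$ and $\xi$ with rational coefficients, and it does not otherwise depend on $n$.

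\begin{lemma}\label{lem:certificate}
Let $\xi=2^{-n}$.
\begin{enumerate}[(i)]
\item If $F_\xi(P,\tilde P)=0$, then $r(\tilde P)=r(P)/2$.
\item Suppose that $P$ encodes a configuration at step $j$. Then $F_\xi(P,\tilde P)=0$ if and only if this configuration has a successor and $\tilde P$ encodes the successor at step $j+1$.
\item If $P$ and $\tilde P$ encode steps $j$ and $j+3$ of the run, then coordinatewise $0<\tilde P\leq P\leq3\cdot2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial vanishes exactly when the equations of some transition hold. This gives (i).

In (ii) we have $r>0$, so $\kappa=sr$ selects the transitions that leave the current state. The equation $y_i=r$ holds exactly when $n_i=0$. The equations for $\tilde r$ and $\tilde y_i$ give $\tilde y_i=2^{-(n_i+\delta_i)}\tilde r$. The last equation in \eqref{eq:transition} then has a real solution exactly when $n_i+\delta_i\geq0$. So only the correct branch is available, and its equations say that $\tilde P$ encodes the successor.

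For (iii), the coordinates $r,\kappa,\sigma_1,\sigma_2$ of an encoding lie in $[r,3r]$, and $r$ is divided by $8$ in three steps. The coordinate $y_i$ lies in $(0,r]$ and is multiplied at each step by $2^{-1-\delta_i}\leq1$.
\end{proof}

\subsection{Rigidity of the spiral}

The first three steps of the run are encoded by
\[
C_j=2^{-j}(1,s_j,1,1,2,2),\qquad j=0,1,2.
\]
Take $m=18$, and split $x\in[0,1]^{18}$ into three blocks $x^{(0)},x^{(1)},x^{(2)}$ of six coordinates. Define the \emph{registers} $P_0,P_1,P_2\in\mathbb R^6$ by
\[
(P_i)_\alpha=(C_i)_\alpha\bigl(1-x^{(i)}_\alpha\bigr),\qquad\alpha=1,\dots,6.
\]
A monotone path is then the same as a Lipschitz motion in which each $P_i$ decreases coordinatewise from $C_i$ to $0$. Reading indices of registers modulo $3$, put
\begin{equation}\label{eq:form}
\eta_\xi=\sum_{i=0}^2F_\xi(P_{i+1},P_{i+2})\sum_{\alpha=1}^6dx^{(i)}_\alpha.
\end{equation}
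Every term has a nonnegative integral along a monotone path. Hence $\int_x\eta_\xi\leq0$ implies:
\begin{equation}\label{eq:rule}
P_i\text{ is constant on every time interval on which }F_\xi(P_{i+1},P_{i+2})>0.
\end{equation}

\begin{proposition}\label{prop:spiral}
Let $\xi=2^{-n}$. There is a monotone path with $\int_x\eta_\xi\leq0$ if and only if $n\notin\mathsf H$. No such path is piecewise analytic.
\end{proposition}

\begin{proof}
Write $F=F_\xi$. Suppose that $n\notin\mathsf H$, and choose an encoding $C_j$ of step $j$ for every $j\geq3$. During the interval $[1-2^{-j},1-2^{-j-1}]$, move $P_j$ linearly from $C_j$ to $C_{j+3}$, keeping the other two registers at $C_{j+1}$ and $C_{j+2}$. By Lemma~\ref{lem:certificate}(iii), the motion is decreasing and Lipschitz, and it ends at $0$. Since $F(C_{j+1},C_{j+2})=0$, the integral of $\eta_\xi$ is zero.

Conversely, let $x$ be a monotone path with $\int_x\eta_\xi\leq0$. We construct times $0=t_0<t_1<\cdots$ such that, at time $t_j$, the registers $P_j,P_{j+1},P_{j+2}$ encode steps $j,j+1,j+2$ of the run. This holds for $j=0$.

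Suppose that $t_j$ has been found, and write $(P,Q,R)=(P_j,P_{j+1},P_{j+2})$. At time $t_j$ their scales are $4\rho$, $2\rho$, $\rho$, where $\rho=2^{-j-2}$. By \eqref{eq:rule}, the motions of $P$, $Q$, $R$ are governed by $F(Q,R)$, $F(R,P)$, $F(P,Q)$, respectively.

Let $t_{j+1}$ be the first time in $[t_j,1]$ at which $F(R,P)=0$. It exists, since otherwise $Q$ would stay at its nonzero value until time $1$. The register $Q$ is constant on $[t_j,t_{j+1}]$. By Lemma~\ref{lem:certificate}(i),
\begin{equation}\label{eq:scale}
r\bigl(P(t_{j+1})\bigr)=\tfrac12r\bigl(R(t_{j+1})\bigr)\leq\tfrac12\rho.
\end{equation}
In particular, $P$ has moved and $t_{j+1}>t_j$.

Let $\tau\in(t_j,t_{j+1}]$ be the first time at which $P$ takes the value $P(t_{j+1})$. Then $P$ is not constant on any interval $[\tau-\epsilon,\tau]$. By \eqref{eq:rule} and continuity, $F(Q,R)=0$ at time $\tau$. Since $Q$ still encodes step $j+1$, Lemma~\ref{lem:certificate}(ii) shows that $R(\tau)$ encodes step $j+2$.

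On $[\tau,t_{j+1}]$ the register $P$ is constant. By \eqref{eq:scale}, we have $r(Q)=2\rho\neq r(P)/2$ there. Thus $F(P,Q)>0$ on this interval, and $R$ is constant on it. Hence $R(t_{j+1})$ encodes step $j+2$.

Finally, $F(R,P)=0$ at time $t_{j+1}$. By Lemma~\ref{lem:certificate}(ii), the run has a step $j+3$, and $P(t_{j+1})$ encodes it. This completes the induction. The run is therefore infinite, so $n\notin\mathsf H$.

The argument also shows that $P_1$ is constant on $[t_{3j},t_{3j+1}]$ and is not constant on $[t_{3j+1},t_{3j+2}]$, for every $j$. So it is not analytic on any interval $(t_\infty-\epsilon,t_\infty)$, where $t_\infty=\lim t_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=18$, and take $k$ larger than the degree of $F_\xi$ in $(P,\tilde P)$. Let $\cB$ be the basis from Section~\ref{sec:reduction}, and put $d_0=2|\cB|$. Choose an integer $C$ that bounds all $|c_w(\eta_\xi)|$ for $\xi\in[0,1]$, and let $\mu(\xi)=\mu_{\eta_\xi}$ be as in Theorem~\ref{thm:reduction}. Its coefficients are rational polynomials in $\xi$.

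Apply Lemma~\ref{lem:normalization} to $\mathcal M=\{\mu(\xi):0\leq\xi\leq1\}$. The resulting channels are invertible. By Lemma~\ref{lem:homogeneous}, Theorem~\ref{thm:reduction} and Proposition~\ref{prop:spiral},
\begin{equation}\label{eq:equivalence}
\widehat\Phi_{\mu(2^{-n})}\in\cE_d
\iff\Phi_{\mu(2^{-n})}\in\cE_d
\iff\Delta\bigl(\mu(2^{-n})\bigr)\in\cR_d
\iff n\notin\mathsf H.
\end{equation}
The map $n\mapsto\widehat\Phi_{\mu(2^{-n})}$ is computable. This proves (i).

Suppose that $\cE_d\cap\cU$ were definable in an o-minimal expansion of the real field. Then so would be
\[
\{\xi\in[0,1]:\Phi_{\mu(\xi)}\in\cE_d\},
\]
and this set would be a finite union of points and intervals. By \eqref{eq:equivalence}, $\mathsf H$ would be finite or cofinite, which is impossible. This proves (ii).

For (iii), choose $n\notin\mathsf H$. The channel $\Phi_{\mu(2^{-n})}$ lies in $\cE_d\cap\cU$. If it had a piecewise analytic generator, then $\Delta(\mu(2^{-n}))$ would have one too. Theorem~\ref{thm:reduction} would then give a piecewise analytic monotone path with $\int_x\eta_{2^{-n}}\leq0$, contrary to Proposition~\ref{prop:spiral}.
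\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monoid}]
Use the monoid $\cB\cup\{0\}$ and the elements $\mu(\xi)$ above. A probability measure on this monoid is determined by its image in $\cA$. For a small rational $\varepsilon>0$, independent of $\xi$, let $p_\xi$ be the probability measure with image $\varepsilon\mu(\xi)$.

If $p_\xi$ is embeddable, then applying $\Delta$ to its equation shows that $\Delta(\mu(\xi))\in\cR_d$. If $p_\xi$ is a finite convolution of Poisson measures, then the generator obtained in this way is piecewise constant.

Conversely, if $\Delta(\mu(\xi))\in\cR_d$, then Lemma~\ref{lem:necessary} gives a path for which \eqref{eq:factorization} holds. That factorization describes a random walk whose law has image $e^{-\theta}\mu(\xi)$, where $\theta$ is its total integrated jump rate. All $S_v$ lie in $[0,1]$, so $\theta$ is bounded independently of $\xi$ and of the path. If $\varepsilon$ was chosen small enough, then $\varepsilon\leq e^{-\theta}$, and additional jumps to the element $0$ produce $p_\xi$.

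Thus $p_{2^{-n}}$ is embeddable exactly when $n\notin\mathsf H$. By Theorem~\ref{thm:reduction} and Proposition~\ref{prop:spiral}, it is never a finite convolution of Poisson measures.
\end{proof}

\section*{Statement on the use of artificial intelligence}

This paper, including its proofs, was written by Claude, an AI system made by Anthropic, with \cite{Robert} as its starting point. No computer algebra or numerical experiment was used. The arguments have not been independently checked.

\appendix

\section{Non-embeddability is semidecidable}\label{app:upper}

Let $\Phi$ be a channel with entries in $\mathbb Q(i)$. If $\det\Phi\leq0$, then it is not embeddable. Otherwise put $b=\lceil1/\det\Phi\rceil$. For $N\geq1$, consider the assertion that there are a unitary $U$ and maps $\cD_1,\dots,\cD_N\in\mathsf D_d$ of norm at most $b$ with
\[
\Bigl\|\Phi-\bigl(\id+\tfrac1N\cD_1\bigr)\cdots\bigl(\id+\tfrac1N\cD_N\bigr)\Ad_U\Bigr\|\leq\frac{b^23^b}{N}.
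\]
For each $N$ this is decidable, by the Tarski--Seidenberg theorem. We claim that $\Phi$ is embeddable exactly when it holds for all $N$.

If $\|\cD(t)\|\leq b$, then the propagator over an interval of length $1/N$ differs from $\id+\int\cD$ by at most $b^2e^{b/N}/N^2$. Both maps have norm at most $e^{b/N}$. So the products over $N$ consecutive intervals differ by at most $b^2e^b/N$.

If $\Phi\in\cE_d$, apply this to the family in Lemma~\ref{lem:closed}, taking for $\cD_j$ its average on the $j$-th interval. Conversely, if the assertion holds for all $N$, apply it to piecewise constant families. Then $\Phi$ is a limit of channels $e^{\cD_1/N}\cdots e^{\cD_N/N}\Ad_U$, and Lemma~\ref{lem:closed} gives $\Phi\in\cE_d$.

\section{The set \texorpdfstring{$\cE_3$}{E3} is not semialgebraic}\label{app:three}

This is a short consequence of Lemma~\ref{lem:kraus} and the classical description of infinitely divisible kernels \cite{Horn}. Let $\Phi$ act on $M_3$ by entrywise multiplication by a real symmetric matrix $(g_{ij})$, with $g_{ii}=1$ and $0<g_{ij}\leq1$. We claim that $\Phi\in\cE_3$ if and only if the three numbers $\sqrt{-\log g_{ij}}$, $i<j$, satisfy the triangle inequalities.

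If $\Phi\in\cE_3$, apply Lemma~\ref{lem:kraus}(i) to the algebra of diagonal matrices. It gives $g_{ij}=V_i\overline{V_j}\,e^{h_{ij}}$ with $(h_{ij})$ positive semidefinite. Hence
\[
-2\log g_{ij}=h_{ii}+h_{jj}-2\operatorname{Re}h_{ij}
\]
are squared Euclidean distances. Conversely, suppose that $-2\log g_{ij}=|p_i-p_j|^2$ with $p_i\in\mathbb R^2$. Then $\Phi=e^{\cL}$, where $H=0$ and $L_1,L_2$ are the diagonal matrices formed from the two coordinates of the $p_i$.

Now take $g_{12}=e^{-1}$ and $g_{23}=s$. The least admissible value of $g_{13}$ is
\[
s\exp\bigl(-1-2\sqrt{-\log s}\bigr).
\]
As $s\to0$, this is not asymptotic to a constant multiple of a power of $s$. So it is not a semialgebraic function of $s$.

\end{document}
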